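# UNIQUENESS AND NONUNIQUENESS FOR THE HJB EQUATION OF SCHEDULING CONTROL WITH MANY SERVERS

Claude

*Autonomous unpublished manuscript*

We study the discounted control problem for the diffusion limit of a treelike many-server queueing system in the Halfin–Whitt regime. Atar characterized its value as the unique solution of the Hamilton–Jacobi–Bellman equation in four special cases, and asked whether the underlying polynomial estimate on the state holds for all trees. We show that it does not, and we find the exact condition for uniqueness. The equation has only one solution of polynomial growth, for every running cost, if and only if the growth exponent of the noiseless model is nonpositive. Without abandonment, this is equivalent both to the polynomial estimate and to Atar's nonidling property. We list the trees on which the condition holds for all values of the rates; it can fail with three classes and two stations. For costs comparable to a power of the total queue length or of the total idleness, uniqueness among polynomially growing solutions that are bounded below holds on every tree and for all rates.

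**1. Introduction.** Consider a queueing system in which several classes of customers are served at several stations, each with many exponential servers, and in which waiting customers may abandon. In the regime of Halfin and Whitt [10], the arrival rates and the numbers of servers grow together while the load stays critical. When the graph joining each class to the stations that can serve it is a tree, the scheduling problem leads to a control problem for a diffusion with piecewise linear drift. Scheduling policies are built from a solution of the Hamilton–Jacobi–Bellman (HJB) equation [6], so one needs to know whether this equation determines the value function.

Atar ([5], Theorem 1) proved that it does in four cases:

1. The service rates depend only on the class or only on the station, and there is no abandonment.
2. The tree has diameter at most 3, and no class abandons faster than it is served.
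3. The cost is comparable to a power of the norm of the state, and abandonment is no faster than service in at least one activity.
4. The cost is bounded.

The first two cases rest on an estimate of the state that is polynomial in time and uniform over controls. Atar asked whether it holds for all trees. He also asked how generally the model has the *nonidling property*, which says that servers never idle when the input is positive and increasing. To our knowledge both questions have remained open.

Our main result replaces cases 1 and 2 by a necessary and sufficient condition. Let $\Lambda$ be the largest exponential growth rate that a control can produce in the model without noise. Uniqueness holds for all costs if and only if $\Lambda\le0$. Without abandonment, this is equivalent to the polynomial estimate and to the nonidling property. All of these fail on a path with three classes, two stations and service rates $1,5,1,5$. We determine exactly which trees admit such a failure, both with and without the restriction on abandonment in case 2. We also extend cases 3 and 4 to a class of costs that includes all positive linear holding costs, with no condition on the tree or the rates.

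Two observations drive the proofs. First, without abandonment, idling increases a workload that never decreases. A single episode of idling from an equilibrium can be repeated, and this gives exponential growth. Second, the diffusion can follow a growing noiseless trajectory with a probability that is polynomial in the distance traveled. This produces a subsolution of polynomial growth, and from it a second solution.

The closest later work concerns stability and ergodic control. Atar, Mandelbaum and Shaikhet [7] simplified the problem for class- or station-dependent rates. Arapostathis and Pang [2] found the triangular form of the drift used below. A stabilizing control is constructed in [2] when there is abandonment, and by Hmedi, Arapostathis and Pang [12] when there is none. Networks in which moments of the state are bounded by moments of the queue are studied in [3]. For models without abandonment and with spare capacity, [11] proves uniform exponential ergodicity when there is a single nonleaf station or the rates are class-dependent. Our Lyapunov functions in Section 5 are piecewise linear relatives of those in [11]. Stolyar and Yudovina [14] showed that load balancing on a tree can be locally unstable. Their linear instabilities concern the dynamics in one half-space, and a trajectory that stays in that half-space grows at most polynomially (Proposition 1 below), so an additional argument is needed to answer Atar's question. Recent numerical work on a related model [4] assumes a solution of polynomial growth and refers to [5] for the theory. For the link between instability and multiple solutions of Bellman equations in other settings, see [8].

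Section 2 states the results. Section 3 gives estimates valid on all trees, Section 4 treats the nonidling property, and Section 5 classifies the trees. Section 6 constructs solutions other than the value function. The Appendix contains the elliptic facts that we use and completes the proofs.

NOTATION. We write $\|x\|=\sum|x_i|$, $|x|$ for the Euclidean norm, and $\|w\|_t^*=\sup_{s\le t}\|w(s)\|$. The coordinate vectors are $e_i$, and $e=\sum e_i$. The Euclidean ball is $B(x,R)$, and $B_R=B(0,R)$. Functions in $C^{2,\varrho}$ have locally $\varrho$-Hölder second derivatives. The subscript "pol" indicates polynomial growth, and "$+$" nonnegativity. The letter $c$ denotes positive constants that may change from line to line.

**2. The diffusion model and the main results.** We use the model of [5]. There are $I$ classes $i\in\mathcal I$ and $J$ stations $j\in\mathcal J$. Write $i\sim j$ if station $j$ can serve class $i$, in which case it does so at rate $\mu_{ij}>0$. Class $i$ abandons at rate $\theta_i\ge0$. Let $\mathcal T$ be the bipartite graph with edges $i\sim j$.

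ASSUMPTION 1. $\mathcal T$ is a tree.

Let $\mathbb U$ be the set of pairs $U=(u,v)$ of probability vectors on $\mathcal I$ and $\mathcal J$. For $x\in\mathbb R^I$ and $U\in\mathbb U$, the queue lengths $y$ and the idleness $z$ are given by

$$\xi=e\cdot x,\qquad y=\xi^+u,\qquad z=\xi^-v.\tag{1}$$

On a tree, the equations

$$\sum_j\psi_{ij}=x_i-y_i,\qquad\sum_i\psi_{ij}=-z_j,\qquad\psi_{ij}=0\ \text{ for } i\not\sim j\tag{2}$$

have a unique solution ([5], Proposition A.2). Set

$$b^0_i(x,U)=-\sum_j\mu_{ij}\psi_{ij}-\theta_iy_i.\tag{3}$$

The function $b^0$ is affine in $U$, and positively homogeneous and uniformly Lipschitz in $x$. Fix $\ell\in\mathbb R^I$ and $r=\operatorname{diag}(r_i)$ with $r_i>0$, and let $b=b^0+\ell$. An *admissible system* $\pi$ is a complete filtered probability space carrying a Brownian motion $W$ and a progressively measurable $\mathbb U$-valued process $U$. The controlled process solves

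$$X_t=x+rW_t+\int_0^tb(X_s,U_s)\,ds.\tag{4}$$

ASSUMPTION 2. The running cost $L:\mathbb R^I\times\mathbb U\to[0,\infty)$ is continuous. For some $\varrho\in(0,1)$ it is locally $\varrho$-Hölder in $x$, uniformly in $U$, and $L(x,U)\le c(1+\|x\|^{m_L})$ for some $m_L\ge1$.

For $\gamma>0$, let $C(x,\pi)=E_x^\pi\int_0^\infty e^{-\gamma t}L(X_t,U_t)\,dt$ and $V=\inf_\pi C(\cdot,\pi)$. With $\mathcal L=\frac12\sum r_i^2\partial_i^2$ and $H(x,p)=\min_U[b(x,U)\cdot p+L(x,U)]$, the HJB equation is

$$\mathcal F[f]:=\mathcal Lf+H(x,Df)-\gamma f=0.\tag{5}$$

Unless a domain is specified, a solution of (5) is a $C^2$ solution on $\mathbb R^I$.

Each sample path of (4) solves the deterministic equation

$$x(t)=w(t)+\int_0^tb^0(x(s),U(s))\,ds\tag{6}$$

with $w(t)=x+rW_t+\ell t$. We consider (6) for all measurable controls $U$ and all measurable, locally bounded $w$. The estimate in question is

$$\|x(t)\|\le c(1+t)^c\|w\|_t^*,\qquad t\ge0,\tag{7}$$

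with $c$ independent of $w$ and $U$. By homogeneity, it is equivalent to (38) of [5]. The model has the *nonidling property* if, for every $T$, one has $z=0$ on $[0,T)$ whenever all $w_i$ are positive, right-continuous and strictly increasing on $[0,T)$.

A solution of (6) with constant $w$ is a *fluid trajectory*. Let $\rho(t)$ be the supremum of $\|x(t)\|$ over fluid trajectories with $\|x(0)\|=1$. Then $\rho(t+s)\le\rho(t)\rho(s)$ and $e^{-ct}\le\rho(t)\le e^{ct}$, so we may define

$$\Lambda=\lim_{t\to\infty}t^{-1}\log\rho(t)=\inf_{t>0}t^{-1}\log\rho(t).\tag{8}$$

This number depends only on $\mathcal T$, $\mu$ and $\theta$. Clearly (7) implies $\Lambda\le0$. The restriction on abandonment in case 2 of the Introduction is

$$\theta_i\le\mu_{ij}\qquad\text{for all } i\sim j.\tag{9}$$

THEOREM 1. *Let Assumption 1 hold and fix $\gamma>0$.*

(i) *For every $L$ satisfying Assumption 2, $V$ belongs to $C^{2,\varrho}_{\rm pol}$ and is the smallest solution of (5) that is bounded below. Some Markov control policy is optimal for all initial states.*

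(ii) *The following are equivalent:*

- (a) $\Lambda\le0$.
- (b) *For every $L$ satisfying Assumption 2, $V$ is the only solution of (5) in $C^2_{\rm pol}$.*
- (c) *For every such $L$, $V$ is the only solution of (5) in $C^2_{{\rm pol},+}$.*

(iii) *If $\theta=0$, these conditions are also equivalent to the estimate (7), and to the nonidling property.*

THEOREM 2. *Let Assumption 1 hold.*

(i) *If some station serves every class, then (7) holds for all rates satisfying (9). On every other tree there are service rates for which $\Lambda>0$ with $\theta=0$.*

(ii) *If $I=1$, or $J=1$, or $I=2$ and $\operatorname{diam}\mathcal T\le3$, then (7) holds for all rates. On every other tree there are rates for which $\Lambda>0$.*

(iii) *If $\mu_{ij}$ depends only on $i$ or only on $j$, then (7) holds for all $\theta$.*

For the last result, fix an edge $i_0\sim j_0$, let $U_0=(e_{i_0},e_{j_0})$, and let $m\ge0$ be such that

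$$L(x,U_0)\le c(1+\|x\|^m).\tag{10}$$

One can always take $m=m_L$.

THEOREM 3. *Let Assumptions 1 and 2 hold.*

(i) *$V$ is the only solution of (5) in $C^2_{\rm pol}$ that is bounded below, provided one of the following holds:*

- (a) $m\Lambda<\gamma$.
- (b) *$m\ge1$ and, for some $a>0$, $L(x,U)\ge a\|y\|^m-c$ for all $x,U$.*
- (c) *$m\ge1$ and, for some $a>0$, $L(x,U)\ge a\|z\|^m-c$ for all $x,U$.*

(ii) *If $I=2$ and $\Lambda>0$, then for every $L$, $\gamma$ and $k>0$, equation (5) has a solution $f\in C^2_{\rm pol}$ with $f(0)=V(0)-k$.*

REMARK 1. Theorems 1 and 2 contain cases 1 and 2 of [5], since a tree of diameter at most 3 has a station serving every class. Theorem 3(i) contains cases 3 and 4, with no condition on abandonment. It covers a linear cost $p\cdot y+q\cdot z$ with $p,q\ge0$ whenever all $p_i>0$ or all $q_j>0$. For the remaining linear costs, $V\equiv0$. Theorem 3(ii) and Example 2 show that the lower bound on solutions cannot be dropped, even for these costs.

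REMARK 2. We do not know whether Theorem 3(ii) extends to $I\ge3$, or whether (7) always holds when $\Lambda=0$ and $\theta\ne0$.

**3. Estimating the state.** Root $\mathcal T$ at a station $j_0$. For a class $k$, let $\mu_k$ be the rate of the edge from $k$ toward the root. For a station $j\ne j_0$, let $\mathcal T_j$ consist of $j$ and its descendants. If $j$ is a child of $k$, then summing (2) over $\mathcal T_j$ shows that $-\psi_{kj}$ equals the bracket in the following formula, which is therefore a restatement of (3):

$$b^0_k=-\mu_kx_k+(\mu_k-\theta_k)y_k+\sum_{j\text{ child of }k}(\mu_{kj}-\mu_k)\Big[\sum_{j'\in\mathcal T_j\cap\mathcal J}z_{j'}+\sum_{i\in\mathcal T_j\cap\mathcal I}(x_i-y_i)\Big].\tag{11}$$

Thus $b^0=-Bx+B'y+B''z$, where $B$ is triangular with positive diagonal when the classes are ordered by depth (cf. [2]).

PROPOSITION 1. *Let (6) hold. The constants below do not depend on $w$ or $U$.*

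(i) *If $U\equiv U_0$, then $\|x(t)\|\le c(1+t)\|w\|_t^*$. If also $w$ is constant, then $|x_k(t)|\le ce^{-t/c}\|w\|$ for $k\ne i_0$.*

(ii) *For every $\lambda>\Lambda^+$, $\|x(t)\|\le ce^{\lambda t}\|w\|_t^*$.*

(iii) *We have*

$$\|x(t)\|\le c(1+t)^I\|w\|_t^*+c\int_0^t(1+t-s)^I\|y(s)\|\,ds,$$

*and the same holds with $z$ in place of $y$.*

PROOF. The function $\tilde x=x-w$ is absolutely continuous, and

$$\tilde x(0)=0,\qquad\dot{\tilde x}=b^0(\tilde x,U)+\eta,\qquad\|\eta(t)\|\le c\|w(t)\|.\tag{12}$$

(i) With the root at $j_0$, neither $i_0$ nor $j_0$ lies in any $\mathcal T_j$. Put $x'=(x_k)_{k\ne i_0}$. By (11), the corresponding components of $b^0(x,U_0)$ are $-B_0x'$, with $B_0$ triangular with positive diagonal. This gives the second assertion and, by (12), $\|\tilde x'(t)\|\le c\|w\|_t^*$. Also

$$e\cdot b^0(x,U_0)=\mu_{i_0}\xi^--\theta_{i_0}\xi^++\text{a linear function of }x'.$$

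Hence $\frac d{dt}|e\cdot\tilde x|\le c\|w\|_t^*$ a.e., and the first assertion follows.

(ii) Choose $T$ with $\rho(T)\le e^{\lambda T}$. Compare $\tilde x$ with the fluid trajectory that starts from $\tilde x(nT)$ and uses the same control. Gronwall's inequality gives

$$\|\tilde x(nT+s)\|\le\rho(s)\|\tilde x(nT)\|+c\|w\|^*_{nT+s},\qquad0\le s\le T.$$

Iterate this and sum the geometric series.

(iii) We derive an explicit form of Atar's integral formula ([5], Theorem 2). Let $\mathfrak If=\int_0^\cdot f$ and $\mathfrak T_a=1+a\mathfrak I$. For a class $k$ and a node $n\ne k$, let $\mu(k,n)$ be the rate of the first edge on the path from $k$ to $n$. Put

$$\mathfrak P_i=\prod_{k\in\mathcal I\setminus\{i\}}\mathfrak T_{\mu(k,i)},\qquad\mathfrak Q_j=\prod_{k\in\mathcal I}\mathfrak T_{\mu(k,j)}.$$

If $i\sim j$, then $\mu(k,i)=\mu(k,j)$ for $k\ne i$, so $\mathfrak Q_j=\mathfrak P_i\mathfrak T_{\mu_{ij}}$. By (2), (3) and (6), $\sum_j\mathfrak T_{\mu_{ij}}\psi_{ij}+\mathfrak T_{\theta_i}y_i=w_i$. Applying $\mathfrak P_i$ and summing over $i$ gives

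$$\sum_i\mathfrak P_i\mathfrak T_{\theta_i}y_i-\sum_j\mathfrak Q_jz_j=\sum_i\mathfrak P_iw_i.\tag{13}$$

Each operator here is a polynomial in $\mathfrak I$ of degree at most $I$, with constant term 1 and nonnegative coefficients. Since $y,z\ge0$,

$$\|z(t)\|\le\|y(t)\|+c\int_0^t(1+t-s)^{I-1}\|y(s)\|\,ds+c(1+t)^{I-1}\|w\|_t^*,$$

and the same holds with $y$ and $z$ interchanged. Finally, $\dot{\tilde x}=-B\tilde x-Bw+B'y+B''z$ and $e^{-Bt}$ decays exponentially. Thus $\|x(t)\|\le c\|w\|_t^*+c\int_0^t(\|y\|+\|z\|)\,ds$. Combining the last two bounds proves (iii). □

Let $\alpha_i=\prod_{k\ne i}\mu(k,i)$ and $\beta_j=\prod_k\mu(k,j)$. Then $\beta_j=\mu_{ij}\alpha_i$ for $i\sim j$. Along a fluid trajectory, the *workload* $\alpha\cdot x$ therefore satisfies

$$\frac d{dt}\,\alpha\cdot x=\beta\cdot z-\sum_i\alpha_i\theta_iy_i.\tag{14}$$

**4. The nonidling property.** We first show that a single gain of workload can be repeated indefinitely.

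LEMMA 1. *Suppose that $\theta_i=0$ and that some fluid trajectory with $x(0)=e_i$ satisfies $\alpha\cdot x(t_1)>\alpha_i$ for some $t_1$. Then $\Lambda>0$.*

PROOF. By continuity in the initial state, there are $\kappa>1$ and $\varepsilon\in(0,1)$ such that the same control takes $D=\{e_i+h:\|h\|\le\varepsilon\}$, in time $t_1$, into a bounded subset of $\{\alpha\cdot x\ge\kappa^2\alpha_i\}$.

From then on use the control $(e_i,e_j)$, where $j\sim i$. By (14) the workload does not decrease. By Proposition 1(i), all coordinates except the $i$th tend to zero, uniformly over the starting points. So after a further fixed time $t_2$, the state lies in $aD$ for some $a\ge\kappa$. By homogeneity the cycle can be repeated, and $\rho(n(t_1+t_2))\ge(1-\varepsilon)\kappa^n$ for all $n$. □

Let $A_ux$ be the right-hand side of (3) when (1) is replaced by $y=\xi u$, $z=0$. Then $A_u$ is a matrix, and $A_ux=b^0(x,(u,v))$ whenever $\xi\ge0$. For a measurable $u(\cdot)$, let $\Phi(t,s)$ be the fundamental matrix of $\dot x=A_{u(t)}x$.

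LEMMA 2. *The following are equivalent:*

- (a) *The nonidling property holds.*
- (b) *No fluid trajectory that starts at a coordinate vector enters $\{\xi<0\}$.*
- (c) *$e\cdot\Phi(t,s)e_i\ge0$ for all $u(\cdot)$, $i$ and $s\le t$.*

PROOF. To get (b) from (a), take $w(t)=e_i+\varepsilon(1+t)e$ and let $\varepsilon\to0$. Under (b), the trajectories in question solve the linear equation, which gives (c). Now assume (c), and let $w$ be positive, increasing and right-continuous. The function

$$\bar x(t)=\Phi(t,0)w(0)+\int_{(0,t]}\Phi(t,s)\,dw(s)$$

satisfies $\bar x=w+\int A_u\bar x$ and $e\cdot\bar x\ge0$. It is thus the unique solution of (6), and $z=0$. □

Part (i) of the next result was proved for diameter 3 in [5], Theorem 3. As in that proof, we absorb idleness by adding work.

PROPOSITION 2. (i) *On any tree, the nonidling property and (9) imply (7).*

(ii) *If $\theta=0$ and $\Lambda\le0$, then the nonidling property holds.*

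PROOF. (i) By Lemma 2, $t\mapsto\Phi(t,s)e_i$ is a fluid trajectory with $z=0$. Proposition 1(iii) then gives $\|\Phi(t,s)\|\le c(1+t-s)^I$, uniformly in $u(\cdot)$.

For each station $j$, choose a class $i(j)\sim j$. Given $x$ and $U=(u,v)$, put $\tilde u=u$ if $\xi\ge0$, and $\tilde u=\sum_jv_je_{i(j)}$ if $\xi<0$. Add $z_j$ to $\psi_{i(j)j}$ for every $j$. The resulting array has column sums $0$ and row sums $x_i-\xi\tilde u_i$, so it is the array that defines $A_{\tilde u}x$. Consequently,

$$b^0(x,U)=A_{\tilde u}x+\zeta,\qquad\zeta=\sum_j(\mu_{i(j)j}-\theta_{i(j)})z_je_{i(j)}.\tag{15}$$

By (9), $\zeta\ge0$.

Let $x$ solve (6), and let $\Phi$ correspond to the resulting $\tilde u(\cdot)$. Then

$$x(t)=w(t)+\int_0^t\Phi(t,s)\big(A_{\tilde u(s)}w(s)+\zeta(s)\big)\,ds.$$

By Lemma 2(c), the contribution of $\zeta$ to $e\cdot x$ is nonnegative. Hence $\|z(t)\|=\xi(t)^-\le c(1+t)^{I+1}\|w\|_t^*$, and Proposition 1(iii) gives (7).

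(ii) If the nonidling property fails, some fluid trajectory from some $e_i$ enters $\{\xi<0\}$. By (14) its workload then exceeds $\alpha_i$, and Lemma 1 gives $\Lambda>0$. □

**5. Stable and unstable trees.** Suppose that a station $j_0$ serves every class. All other stations are then leaves, and (11) becomes

$$b^0_i=-\mu_ix_i+(\mu_i-\theta_i)y_i+\sum_{j\sim i,\ j\ne j_0}(\mu_{ij}-\mu_i)z_j,\qquad\mu_i=\mu_{ij_0}.\tag{16}$$

We give three networks with $\Lambda>0$, each with five nodes. Classes are denoted by numbers and stations by letters.

EXAMPLE 1. Take the path $1,A,2,B,3$, with successive rates $1,5,1,5$ and $\theta=0$. For $u=e_1$, the linear equation $\dot x=A_ux$ reads

$$\dot x_1=x_2+x_3,\qquad\dot x_2=-5x_2-4x_3,\qquad\dot x_3=-5x_3.$$

Its solution from $e_3$ is

$$x_1=\tfrac1{25}\big(1+(20t-1)e^{-5t}\big),\qquad x_2=-4te^{-5t},\qquad x_3=e^{-5t}.$$

Thus $25\,\xi(t)=1+(24-80t)e^{-5t}$. At $t=2/5$ this equals $1-8e^{-2}<0$. By Lemma 2 the nonidling property fails, and by Proposition 2(ii), $\Lambda>0$.

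EXAMPLE 2. Take the path $A,1,B,2,C$, with successive rates $1,12,1,12$ and $\theta=(1,12)$. By (16), for all $x$,

$$b^0(x,(e_1,e_A))=(-x_1+11x_2,\ -x_2),\qquad b^0(x,(e_2,e_C))=(-12x_1,\ -11x_1-12x_2).$$

In time 1, the first control takes $(-1,1)$ to $e^{-1}(10,1)$. In a further time $1/10$, the second takes this point to $10e^{-11/5}(1,-1)$. Both fields are linear and $10e^{-11/5}>1$, so repetition gives $\Lambda>0$. This is the familiar instability caused by switching between two stable linear systems [13].

EXAMPLE 3. Let station $A$ serve classes $1,2,3$ at rates $2,1,\frac14$. Let station $B$ serve class 3 at rate $n$, and let $\theta=(0,n,0)$. Then $\alpha=(\frac14,\frac12,2)$, and

$$b^0=\big(-2x_1+2y_1,\ \ -x_2+(1-n)y_2,\ \ -\tfrac14x_3+\tfrac14y_3+(n-\tfrac14)z_B\big).$$

Starting from $e_1$, use three controls in turn.

1. Use $(e_2,e_A)$ for time $\tau/n$. As $n\to\infty$, $b^0/n\to(0,-\xi^+,0)$. The flow of this limit takes $e_1$ to $(1,-1+e^{-\tau},0)$ in time $\tau$.
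2. Use $(e_1,e_A)$ for time $\log2$. This flow does not depend on $n$, and it takes $(1,-1,0)$ to $(\frac14,-\frac12,0)$.
3. Use $(e_1,e_B)$ for time $\tau/n$. Now $b^0/n\to(0,0,\xi^-)$. The limiting flow takes $(\frac14,-\frac12,0)$ to $(\frac14,-\frac12,\frac14(1-e^{-\tau}))$ in time $\tau$.

The limits of $b^0/n$ are locally uniform, with bounded Lipschitz constants. Letting $n\to\infty$ and then $\tau\to\infty$, the final state tends to $(\frac14,-\frac12,\frac14)$. Its workload is $\frac5{16}>\alpha_1$. By Lemma 1, $\Lambda>0$ for large $n$.

For the positive results we use the following criterion.

LEMMA 3. *Let $N$ be a Lipschitz function on $\mathbb R^I$ with $N(0)=0$, such that $DN(x)\cdot b^0(x,U)\le0$ for a.e. $x$ and all $U$. If $N\ge c\,\xi^+$ everywhere, or $N\ge c\,\xi^-$ everywhere, then (7) holds.*

PROOF. Let $N_\varepsilon$ be a mollification of $N$ at scale $\varepsilon$. Since $b^0$ is Lipschitz, $DN_\varepsilon\cdot b^0\le c\varepsilon$ everywhere. Differentiate $N_\varepsilon(\tilde x)$ using (12), integrate, and let $\varepsilon\to0$. This gives $N(x(t))\le c(1+t)\|w\|_t^*$. So one of $\|y\|$ and $\|z\|$ is polynomially bounded, and Proposition 1(iii) applies. □

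PROOF OF THEOREM 2. We exhibit $N$ in each case where (7) is asserted.

*A station serves every class and (9) holds.* Take $N=\sum x_i^-/\mu_i$. By (16), $b^0_i/\mu_i\ge-x_i-\sum_{j\sim i,\,j\ne j_0}z_j$. Each $j\ne j_0$ has only one neighbor, so $DN\cdot b^0\le-\sum x_i^-+\xi^-\le0$.

*The rates are $\mu_{ij}=\mu_i$.* This includes $J=1$. Here $b^0_i=-\mu_i(x_i-y_i)-\theta_iy_i$. For $N=\sum x_i^+/\mu_i$ we get $DN\cdot b^0\le-\sum x_i^++\xi^+\le0$.

*The rates are $\mu_{ij}=\mu_j$.* This includes $I=1$. Here $e\cdot b^0=\sum\mu_jz_j-\sum\theta_iy_i$, and $N=|\xi|$ works.

*$I=2$ and the diameter is 3.* Label the classes so that class 2 is a leaf, and use (16). Let $M$ be a large constant.

If $\theta_2\le\mu_2$, take $N=x_1^+/\mu_1+x_2^+/\mu_2+Mx_2^-$. The first two terms contribute at most $c\,\xi^-1_{\{x_1>0\}}\le cx_2^-$ to $DN\cdot b^0$. The third contributes at most $-M\mu_2x_2^-$.

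If $\theta_2>\mu_2$, take $N=\max(x_1^+,x_2^-)+Mx_2^+$. Where $x_1>x_2^-$, we have $\xi>0$, and the first term contributes $b_1^0\le\mu_1(\xi-x_1)\le\mu_1x_2^+$. Where $x_2^->x_1^+$, we have $y=0$, and it contributes $\mu_2x_2<0$. Elsewhere its gradient vanishes a.e. The second term contributes at most $-M\mu_2x_2^+$.

It remains to prove the negative assertions. A fluid trajectory on a subtree, extended by zero, is a fluid trajectory on $\mathcal T$, whatever the other rates are. It therefore suffices to find one of the three examples inside $\mathcal T$.

If $\mathcal T$ does not contain the path of Example 1, then any two classes have a common station. Since $\mathcal T$ has no cycles, one station then serves all classes. This proves the negative part of (i). For (ii), we may now assume that such a station exists and that $I,J\ge2$. If $I\ge3$, then $\mathcal T$ contains the tree of Example 3. If $I=2$ and the diameter exceeds 3, it contains the path of Example 2. □

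**6. Solutions other than the value function.** Throughout this section $\Lambda>0$. We use the standard facts (F1)–(F4) and Proposition A.1 of the Appendix. The proof of the first lemma is a version of Pliss's selection argument.

LEMMA 4. *For $\lambda\in(0,\Lambda)$, there is a fluid trajectory with $\|x^*(t)\|\ge e^{\lambda t}$ for all $t\ge0$.*

PROOF. By (8), there are fluid trajectories with $\|x^n(0)\|=1$ and $\|x^n(n)\|\ge e^{\Lambda n}/2$. Let $t_n$ minimize $e^{-\lambda t}\|x^n(t)\|$ on $[0,n]$. Then $0<\|x^n(t_n)\|\le e^{\lambda n}$, so $e^{\Lambda n}/2\le e^{c(n-t_n)+\lambda n}$. Hence $n-t_n\to\infty$.

The trajectories $x^n(t_n+\cdot)/\|x^n(t_n)\|$ satisfy the required bound on $[0,n-t_n]$. Along a subsequence they converge locally uniformly, and their controls converge weakly. Since $\mathbb U$ is compact and convex and $b^0$ is affine in $U$, the limit is a fluid trajectory. □

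Let $\chi(p)=((1-|p|^2)^+)^3$, which is a $C^2$ function. The next lemma is a barrier argument of the kind used for the parabolic strong maximum principle.

LEMMA 5. *There is a constant $K>0$ with the following property. Let $x^*$ be a fluid trajectory with control $U^*$, and let $\sigma:[0,T]\to(0,1]$ be Lipschitz with $\sigma|\dot\sigma|\le1$. Under the deterministic control $U^*$,*

$$E_x\,\chi\Big(\frac{X_T-x^*(T)}{\sigma(T)}\Big)\ge\exp\Big(-K\int_0^T\sigma^{-2}dt\Big)\,\chi\Big(\frac{x-x^*(0)}{\sigma(0)}\Big).\tag{17}$$

PROOF. Put $p=(X-x^*)/\sigma$. Then

$$dp=\sigma^{-1}r\,dW+\sigma^{-1}\big[b(X,U^*)-b^0(x^*,U^*)-\dot\sigma p\big]dt.$$

When $|p|<1$, the drift has norm at most $c_1\sigma^{-2}$, where $c_1$ depends only on the model. With $q=1-|p|^2\in(0,1]$,

$$\mathcal L\chi-c_1|D\chi|+K\chi\ge q\big[12\min_ir_i^2\,(1-q)-cq+Kq^2\big].$$

The bracket is nonnegative for large $K$. By Itô's formula, $\exp(K\int_0^t\sigma^{-2}ds)\chi(p_t)$ is a submartingale. □

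PROPOSITION 3. *For every $\gamma>0$, there is a cost $L$ satisfying Assumption 2 for which (5) has two solutions in $C^2_{{\rm pol},+}$.*

PROOF. Take $x^*$ from Lemma 4, let $U^*$ be its control, and set

$$g_0(x)=\sup_{s\ge0}e^{(K+\gamma)s}\chi(x-x^*(s)).$$

Only those $s$ with $e^{\lambda s}\le\|x\|+I$ contribute. So $g_0$ is nonnegative, nonzero, locally Lipschitz and of polynomial growth. Given $x$, let $s$ attain the supremum, and use the control $U^*(s+\cdot)$. Lemma 5 with $\sigma=1$ gives

$$E_x\,e^{-\gamma t}g_0(X_t)\ge g_0(x),\qquad t\ge0.\tag{18}$$

We next replace $g_0$ by a smooth function. Choose $\phi(x)=c(1+|x|^2)^n\ge g_0(x)$. There is $c_2>0$ with $\mathcal L\phi+b(x,U)\cdot D\phi\le c_2\phi$ for all $x,U$. Put $\nu=2c_2$, and consider (5) with cost $-\nu g_0$ and discount rate $\gamma+\nu$. For this equation, $-2\phi$ is a subsolution and $0$ is a supersolution. By (F1)–(F3), the solutions on $B_R$ with zero boundary values converge along a subsequence to a solution $-g$, with $0\le g\le2\phi$. Thus

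$$\mathcal Lg+\max_Ub(x,U)\cdot Dg-\gamma g=\nu(g-g_0).\tag{19}$$

By (F3), $Dg$ has polynomial growth. Apply (F4) to $-g$, with the control used in (18). Since $g\ge0$, we obtain

$$g(x)\ge E_x\int_0^\infty\nu e^{-(\gamma+\nu)t}g_0(X_t)\,dt\ge g_0(x).$$

Hence the right-hand side of (19) is nonnegative.

Now define

$$L(x,U)=\max_{U'}b(x,U')\cdot Dg(x)-b(x,U)\cdot Dg(x).$$

This cost is nonnegative, continuous, locally Lipschitz in $x$ uniformly in $U$, and of polynomial growth. Since $\min_UL=0$, the zero function solves (5). Also, $\mathcal F[g]$ is the left-hand side of (19), so $\mathcal F[g]\ge0$. Proposition A.1 provides a solution $f\in C^2_{\rm pol}$ with $f\ge g\ge g_0$. It is nonnegative and not identically zero. □

PROOF OF THEOREM 3(ii). *Step 1: a spiral.* Take $x^*$ from Lemma 4. By Proposition 1(iii), applied from an arbitrary time onward, $\xi$ takes both signs at arbitrarily large times. The two classes have a common station, so (16) gives

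$$\dot\xi=(\mu_2-\mu_1)x_1+O(|\xi|).$$

If $\mu_1=\mu_2$, Gronwall's inequality would prevent a change of sign. Thus $\mu_1\ne\mu_2$. It follows that $x^*$ crosses the line $\{\xi=0\}$ transversally, upward on one of its two rays and downward on the other.

Between consecutive upward crossings, $x^*$ meets every ray from the origin. Since $\|x^*\|\to\infty$, its norm increases between some two consecutive upward crossings. Repeating this piece gives a fluid trajectory $\bar x$, defined for all real $t$, that meets every ray and satisfies $\bar x(t+T_0)=\kappa\bar x(t)$ for some $T_0>0$ and $\kappa>1$.

By scaling, every $x$ is reached from $\kappa^{-n}x$ by a fluid trajectory of duration $nT_0$. Hence every $x$ is the endpoint of a fluid trajectory that starts in $B_{1/2}$ and has duration $T$ with

$$1\le T\le c\log(2+\|x\|).\tag{20}$$

*Step 2: a solution below $V$.* By Theorem 1(i), whose proof does not use this section, $V$ solves (5) and has polynomial growth. For $a\ge0$, let $f_{R,a}$ solve (5) in $B_R$ with boundary values $V-a$. By (F2), $f_{R,a}\le V$, $f_{R,0}=V$, and $f_{R,a}(0)$ is continuous in $a$. By (F4), $f_{R,a}(0)\to-\infty$ as $a\to\infty$.

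Choose $a=a(R)$ with $f_{R,a}(0)=V(0)-k$. The Harnack inequality in (F3) bounds $V-f_{R,a}$ locally, uniformly for large $R$. A subsequence therefore converges to a solution $f\le V$ with $f(0)=V(0)-k$.

*Step 3: polynomial growth.* Put $g=V-f\ge0$. Fix $x$, and let $\delta=1/(1+\|x\|)$. Take the trajectory ending at $x$ from Step 1, and use its control for the diffusion started at $0$. Apply Lemma 5 with $\sigma(t)^2=\min(1,\delta^2+T-t)$. Since $\int_0^T\sigma^{-2}dt\le T+2\log(1/\delta)$,

$$P_0(|X_T-x|<\delta)\ge c\,e^{-KT}\delta^{2K}.$$

On the other hand, (F4), Fatou's lemma and Proposition 1(ii) give

$$e^{-\gamma T}E_0\,g(X_T)\le E_0\Big[\int_0^TL(X_s,U_s)\,ds+V(X_T)\Big]-f(0)\le ce^{cT}.$$

By (20), $\inf_{B(x,\delta)}g\le c(1+\|x\|)^c$. The Harnack inequality gives a bound of the same form for $g(x)$. Thus $f\in C^2_{\rm pol}$. □

## APPENDIX

The following facts require neither a condition on the rates nor the nonnegativity of $L$. Let $\tau_R$ be the exit time of $X$ from $B_R$.

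(F1) For any continuous boundary values on $\partial B_R$, equation (5) has a solution in $C^{2,\varrho}(B_R)\cap C(\bar B_R)$. This is [9], Theorem 15.19. Its hypotheses are checked in the Appendix of [5], using only local bounds on $b$ and $L$ and on their Hölder constants.

(F2) If $f_1,f_2\in C^2(B_R)\cap C(\bar B_R)$ and $\mathcal F[f_1]\ge0\ge\mathcal F[f_2]$, then $f_1-f_2\le\max_{\partial B_R}(f_1-f_2)^+$. Indeed, a positive interior maximum is impossible because $\gamma>0$.

(F3) The function $H(x,\cdot)$ has Lipschitz constant at most $c(1+\|x\|)$. So a solution satisfies $\mathcal Lf+\hat b\cdot Df-\gamma f=-H(x,0)$ for some measurable $\hat b$ with $|\hat b|\le c(1+\|x\|)$. The difference of two solutions satisfies a homogeneous equation of the same form. By the interior $W^{2,p}$ and Schauder estimates ([9], Theorems 9.11 and 6.2), a locally bounded sequence of solutions has a subsequence converging locally in $C^2$ to a solution in $C^{2,\varrho}$.

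With $\delta=1/(1+\|x\|)$, rescaling $B(x,4\delta)$ to unit size makes the coefficients bounded uniformly in $x$. This has two consequences. If a solution $f$ and $H(\cdot,0)$ have polynomial growth, then so does $Df$. If $g\ge0$ is the difference of two solutions on $B(x,4\delta)$, then $\sup_{B(x,\delta)}g\le c\inf_{B(x,\delta)}g$, with $c$ independent of $x$ ([9], Corollary 9.25).

(F4) If $f\in C^2(B_R)\cap C(\bar B_R)$ and $\mathcal F[f]\ge0$, then Itô's formula gives, for all $\pi$, $t$ and $x\in B_R$,

$$f(x)\le E_x^\pi\Big[\int_0^{t\wedge\tau_R}e^{-\gamma s}L(X_s,U_s)\,ds+e^{-\gamma(t\wedge\tau_R)}f(X_{t\wedge\tau_R})\Big].\tag{21}$$

If $f$ is a solution on $\mathbb R^I$, a measurable selection of minimizers in $H(x,Df(x))$ defines a Markov control policy. For a corresponding admissible system $\pi_f$, (21) is an equality; see the Appendix of [5]. If $f$ has polynomial growth, we may let $R\to\infty$, because $\|X\|_t^*$ has finite moments of all orders.

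Let $\pi_0$ be an admissible system with constant control $U_0$. By Proposition 1(i) and (10),

$$C(x,\pi_0)\le c(1+\|x\|^m).\tag{22}$$

PROPOSITION A.1. *Let Assumptions 1 and 2 hold, and let $g\in C^2_{\rm pol}$ satisfy $\mathcal F[g]\ge0$. The solutions $f_R$ on $B_R$ with boundary values $g$ increase to a solution $f\in C^{2,\varrho}_{\rm pol}$, and $g\le f\le C(\cdot,\pi_0)$.*

PROOF. By (F2), $f_R\ge g$, and hence $f_R$ increases with $R$. By (21),

$$f_R(x)\le C(x,\pi_0)+E_x^{\pi_0}e^{-\gamma\tau_R}g(X_{\tau_R}).$$

Proposition 1(i) shows that, under $\pi_0$, $\sup_te^{-\gamma t}|g(X_t)|$ is integrable and $e^{-\gamma t}g(X_t)\to0$ a.s. So the last term tends to zero as $R\to\infty$. Now use (22) and (F3). □

PROOF OF THEOREM 1. (i) This is the standard minimal solution argument (cf. [1], Chapter 3). Since $\mathcal F[0]\ge0$, Proposition A.1 with $g=0$ gives a nonnegative solution $f\in C^{2,\varrho}_{\rm pol}$. By (21), $f_R\le C(\cdot,\pi)$ for every $\pi$, so $f\le V$.

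Let $\bar f$ be any solution that is bounded below. Equality in (21), with $R\to\infty$ and then $t\to\infty$, gives $\bar f\ge C(\cdot,\pi_{\bar f})\ge V$. Taking $\bar f=f$ shows that $f=V$ and that $\pi_f$ is optimal. The same inequality shows that $V$ is the smallest solution bounded below.

(ii) Let $f$ be a solution with $|f(x)|\le c(1+\|x\|^n)$, where $n\ge0$ and $n\Lambda<\gamma$. Choose $\lambda>\Lambda^+$ with $n\lambda<\gamma$. By Proposition 1(ii), $e^{-\gamma t}E_x^\pi|f(X_t)|\to0$ for every $\pi$. Thus (21) gives $f\le C(\cdot,\pi)$ for all $\pi$, with equality for $\pi_f$. Hence $f=V$.

If $\Lambda\le0$, this applies to every $n$, so (a) implies (b). Clearly (b) implies (c). By Proposition 3, (c) implies (a).

(iii) By Proposition 2, $\Lambda\le0$ implies the nonidling property, which implies (7). As noted in Section 2, (7) implies $\Lambda\le0$. □

PROOF OF THEOREM 3(i). Let $f\in C^2_{\rm pol}$ be a solution that is bounded below. Theorem 1(i), Proposition A.1 with $g=f$, and (22) give

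$$0\le V\le f\le c(1+\|x\|^m).$$

In case (a), the argument for Theorem 1(ii), with $n=m$, gives $f=V$.

In case (b), fix $x$ and $\pi$ with $C(x,\pi)<\infty$, and let $Y$ be the queue length process. Then $E_x^\pi\int_0^\infty e^{-\gamma t}\|Y_t\|^m\,dt<\infty$. Multiply the inequality of Proposition 1(iii) by $e^{-\gamma t/m}$, and apply Young's convolution inequality in $L^m(0,\infty)$ with the integrable kernel $(1+t)^Ie^{-\gamma t/m}$. Taking expectations, we get

$$E_x^\pi\int_0^\infty e^{-\gamma t}\|X_t\|^m\,dt<\infty.$$

Hence $\liminf_{t\to\infty}e^{-\gamma t}E_x^\pi f(X_t)=0$, and (21) gives $f(x)\le C(x,\pi)$. Minimizing over $\pi$ yields $f\le V$, so $f=V$. Case (c) is the same, with the idleness process in place of $Y$. □
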